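\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[round]{natbib}

\newcommand\n{\llbracket n\rrbracket}
\newcommand\set[1]{\llbracket #1\rrbracket}
\newcommand\Sym[1]{\mathfrak{S}_{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathcal{D}}
\newcommand\I{\mathcal{I}}
\newcommand\ind[1]{\mathbb{I}\{#1\}}
\DeclareMathOperator{\dof}{dof}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{A Multiresolution Analysis of Top-$k$ Lists on Subsets\\
and the Classification of the Rank Marginals that Admit One}
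\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiresolution analysis (MRA) of Sibony, Cl\'emen\c{c}on and Jakubowicz splits a distribution over the permutations of $n$ items into blocks, so that the law of the ranking induced on any subset reveals some blocks and ignores the others. It requires the items of the subset to be ranked completely. We construct an MRA with a second index that has the same property for the top-$k$ lists of all lengths on all subsets, including single choices. Its blocks have explicit dimensions and its transform is computed in quasi-linear time.

We then determine how far such a theorem can go. For every $n$, a collection of partial rankings on subsets can be added to the incomplete rankings in a common MRA if and only if it consists of top lists and bottom lists that satisfy an explicit condition on their overlaps. For collections invariant under relabeling, with subsets of at most $K$ items, the criterion remains necessary without the incomplete rankings once $n\geq 2K-2$, and this threshold is sharp. We also classify, for large subsets, the symmetric projective observation schemes that admit an MRA. For arbitrary patterns of ties, the representation still localizes the information of every hereditary design.
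\end{abstract}

\section{Introduction}

People seldom order a whole catalog. They are shown a few items, and they pick one, list their favorites, or sort the items into grades. The usual model for such data has a latent ranking of the items $\n=\{1,\dots,n\}$, drawn from a distribution $p$ on the symmetric group, of which only a function is observed. Each kind of observation thus defines a linear operator acting on $p$, called a marginal operator. To combine observations of different kinds, one needs to know what information these operators share.

\citet{SCJ} answered this question for \emph{incomplete rankings}, where the order induced on a subset $A$ is observed entirely. Their main theorem (Sections 3.2 and 5.1 of their article) decomposes the functions on the symmetric group into blocks indexed by subsets $B$. The marginal on $A$ is equivalent to the blocks with $B\subset A$, and the dimension of a block is a derangement number. Identifiable parameters and unbiased estimators can then be read off the blocks. The theorem does not cover a choice from a menu, a top-$k$ list from a menu, or any other observation that leaves some items of $A$ tied. In their Section 7.4, the authors propose the extension to such data as a direction for research. This article gives the extension wherever it exists and proves that it does not exist elsewhere.

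\subsection{Our contributions}

\begin{enumerate}
\item We construct a decomposition that block-diagonalizes at once the marginal operators of the top-$k$ lists on all subsets, for all $k$ (Theorem \ref{th:main}). Incomplete rankings are the lists of maximal length.
\item We characterize, for every $n$, the collections of partial rankings on subsets that can be block-diagonalized together with the incomplete rankings (Theorem \ref{th:class}). In particular, no observation can be added to those of Theorem \ref{th:main}. Theorem \ref{th:schemes} extends the classification beyond partial rankings.
\item We count the identifiable parameters of an arbitrary design of top lists. For hereditary designs with arbitrary ties, we reduce the count to one rank per subset, and we find the asymptotics of this rank for ratings with a fixed number of grades (Section \ref{sec:ident}).
\end{enumerate}

\subsection{Related work}

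The closest work is that of \citet{SCJ} and its precursor \citet{CJS}, where the dimensions of the blocks are taken from \citet{RSW}. Partial rankings of the \emph{whole} set of items are a classical subject of harmonic analysis \citep{Diaconis}. Their marginal operators are all block-diagonalized by the decomposition of the group algebra due to \citet{Solomon}. Varying subsets and arbitrary ties can therefore be handled separately, and our concern is their interaction.

Single choices from menus are the subject of random utility theory \citep{BM,Falmagne}. \citet{MKS} recently computed the dimension of the polytope of best--worst choices from all menus. Top-$k$ lists from arbitrary menus were studied by \citet{FT} under a parametric model.

Several of our tools come from noncommutative algebra. The spaces $H_B$ of \citet{SCJ} are the multilinear proper polynomials of \citet{Specht}, and Lemma \ref{lem:taylor} is the multilinear form of the noncommutative Taylor expansion \citep{Gerritzen}. Writing proper polynomials as products of iterated commutators, and testing them on triangular matrices, are standard techniques \citep{Drensky}. We prove what we need of these facts. The results used without proof are the basic representation theory of the symmetric group, including Pieri's rule, and a theorem of \citet{AB}, which is needed only for Theorem \ref{th:schemes}.

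\subsection{Outline of the paper}

\begin{itemize}
\item Section \ref{sec:setting} defines the observations and says what it means for them to admit an MRA.
\item Section \ref{sec:MRA} presents the representation and states the main theorems. Section \ref{sec:ident} applies it to identifiability.
\item The representation is constructed in Section \ref{sec:construction} and the classification is proved in Section \ref{sec:class}.
\item Section \ref{sec:discussion} lists the questions that remain open. Three technical proofs are given in the Appendix.
\end{itemize}

\section{Setting for the analysis of partial rankings on subsets}
\label{sec:setting}

\subsection{Rankings and marginals}

We write $\set{i,j}=\{i,\dots,j\}$, and $d_k$ for the number of derangements of $k$ elements, with $d_0=1$. For $A\subset\n$, let $\Gamma(A)$ be the set of rankings of $A$, written as words with the best item first. It has one element when $|A|\leq1$. Let $L_A$ be the Euclidean space of real functions on $\Gamma(A)$. We identify a word with its Dirac function, call $\sum_\pi F(\pi)$ the \emph{mass} of $F$, and denote by $u_A\in L_A$ the uniform distribution.

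For $B\subset A$, the marginal operator $M_B:L_A\to L_B$ sends a word $\pi$ to the subword $\pi_{|B}$ formed by the letters of $B$. For disjoint $A$ and $A'$, concatenation extends to an injective linear map $L_A\otimes L_{A'}\to L_{A\cup A'}$, written $F\otimes G\mapsto FG$. One has
\begin{equation}
\label{eq:product}
M_B(FG)=(M_{B\cap A}F)(M_{B\cap A'}G)\quad(B\subset A\cup A'),\qquad M_Bu_A=u_B\quad(B\subset A).
\end{equation}

\subsection{Observations and designs}

We number the gaps of a word from the end: gap $s$ of a word of length $k$, for $1\leq s<k$, lies just before its last $s$ letters. Given a set $S$ of positive integers, cut a word at those of its gaps that belong to $S$, and forget the order inside each piece. This gives an ordered set partition. Let $Q_S$ be the linear extension of this map, and put $M_{A,S}=Q_SM_A$.

An \emph{observation} is a pair $(A,S)$ with $\emptyset\neq S\subset\set{1,|A|-1}$. Its law under a ranking model $p\in L_{\n}$ is $M_{A,S}\,p$. Ties thus come from the censoring of a strict ranking. A \emph{design} $\D$ is a nonempty set of observations. It is \emph{invariant} if it is stable under relabeling of the items. Two kinds of observations play a special role.
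\begin{itemize}
\item The \emph{top list with tail $t$} has $S=\set{t,|A|-1}$. It gives the best $|A|-t$ items of $A$ in order.
\item The \emph{bottom list with head $h$} has $S=\set{1,|A|-h}$. It gives the worst $|A|-h$ items of $A$ in order.
\end{itemize}
Tail $1$ and head $1$ both give the incomplete ranking on $A$, and tail $|A|-1$ gives the best item. For every $t\geq1$ we write $Q^t=Q_{\{t,t+1,\dots\}}$ and $M_A^t=Q^tM_A$. When $t\geq|A|$, the operator $M^t_A$ records only the mass.

\begin{definition}[Resolvable family]
A family of linear operators on $L_{\n}$ is \emph{resolvable} if $L_{\n}$ is a direct sum of subspaces, called blocks, such that the kernel of each operator is a sum of blocks.
\end{definition}

Each operator then cancels some blocks and is injective on the sum of the others. This is the simultaneous block-diagonalization that \citet{SCJ} prove for $(M_A)_{A\subset\n}$. The definition asks for no symmetry or orthogonality of the blocks, so our negative results exclude every decomposition of this kind.

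\section{The MRA representation for top lists}
\label{sec:MRA}

\subsection{Definitions}

\begin{itemize}
\item {\bf Feature spaces.} As in \citet{SCJ}, let
\[
H_B=\{F\in L_B \mid M_{B'}F=0\text{ for all }B'\subsetneq B\}.
\]
Thus $H_\emptyset=\R$, and $H_B=\{0\}$ for a singleton. For $|C|\geq2$ and $a\in C$, set
\[
e_{C,a}=\sum_{D\subset C\setminus a}(-1)^{|D|}\,u_D\,a\,u_{C\setminus(D\cup a)},\qquad E_C=\Span\{e_{C,a}\mid a\in C\}.
\]
We define $H_{\emptyset,\infty}=H_\emptyset$ and
\[
H_{B,m}=\sum_{C\subset B,\ |C|=m+1}H_{B\setminus C}\,E_C\qquad\text{for }1\leq m<|B|.
\]
Let $\I(A,t)$ be the set of these indices $(B,m)$ with $B\subset A$ and $m\geq t$. It always contains $(\emptyset,\infty)$.
\item {\bf Synthesis operators.} For $B\subset A$ and $X\in L_B$, set $\phi_AX=u_{A\setminus B}X$. The missing items are placed on top, in random order.
\item {\bf Wavelet transform.} For $B\subset A$ and $F\in L_A$, set
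\begin{equation}
\label{eq:Psi}
\Psi_BF=\sum_{D\subset B}(-1)^{|D|}\,u_D\,M_{B\setminus D}F.
\end{equation}
\end{itemize}
All these definitions commute with relabeling of the items.

\subsection{Main properties}

\begin{theorem}[MRA for top lists]
\label{th:main}
The following properties hold.
\begin{enumerate}
\item For every $B$ one has $H_B=\bigoplus_mH_{B,m}$ and $\dim H_B=d_{|B|}$. Moreover
\[
\dim H_{B,m}=m\binom{|B|}{m+1}d_{|B|-m-1}\qquad(1\leq m<|B|).
\]
The operator $\Psi_B$ takes its values in $H_B$. We denote its components by $\Psi_{B,m}$.
\item For every $A$ one has $L_A=\bigoplus_{(B,m)\in\I(A,1)}\phi_A(H_{B,m})$, and the components of $F\in L_A$ are the $\phi_A\Psi_{B,m}F$.
\item For every $F\in L_{\n}$, $A\subset\n$ and $t\geq1$,
\[
M_A^tF=Q^t\sum_{(B,m)\in\I(A,t)}\phi_A\Psi_{B,m}F,
\]
and $M_A^tF=0$ if and only if $\Psi_{B,m}F=0$ for all $(B,m)\in\I(A,t)$.
\end{enumerate}
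In particular, the family of all the operators $M_A^t$ is resolvable.
\end{theorem}

The proof is in Section \ref{sec:construction}. The index $B$ says which items must be shown for a block to be visible. The index $m$ is the largest number of items that may be left unranked.

\begin{example}
For $n=3$ the blocks are the line of constants, the three lines spanned by the functions $cab-cba$, and the plane $E_{\set3}$. A pairwise comparison sees the constants and one of the three lines. The choice of the best of the three items sees the constants and the plane.

The synthesis operator of \citet{SCJ} sends $ab-ba$ to $\frac12(cab-cba+abc-bac)$ instead. The best-item marginal is injective on each of their blocks, although its kernel has dimension $3$. Theorem \ref{th:main} therefore cannot be obtained by subdividing their blocks in $L_{\n}$.
\end{example}

\subsection{The exact range of multiresolution analysis}

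\begin{theorem}[Classification of designs]
\label{th:class}
For every $n$ and every design $\D$, the following are equivalent.
\begin{enumerate}
\item[(a)] The operators $M_{A,S}$ for $(A,S)\in\D$, together with the $M_A$ for $A\subset\n$, form a resolvable family.
\item[(b)] Every observation of $\D$ is a top list or a bottom list. Whenever $\D$ contains a top list on $A$ with tail $t\geq2$ and a bottom list on $A'$ with head $h\geq2$, one has
\[
|A\cap A'|\leq\max(t,h).
\]
\end{enumerate}
Let $K$ be the largest size of a subset in $\D$. If $\D$ is invariant and $n\geq2K-2$, these conditions are also equivalent to the following one.
\begin{enumerate}
\item[(c)] The operators $M_{A,S}$ for $(A,S)\in\D$ form a resolvable family.
\end{enumerate}
Whenever $3\leq K\leq n\leq2K-3$, some invariant design satisfies (c) but not (b).
\end{theorem}

For instance, best--worst choices among four items admit no MRA when $n\geq6$. The same holds for the unordered selection of two items out of four.

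One can also allow observations that are not partial rankings. A permutation $g\in\Sym k$ acts on the positions of a word by $\pi^g=\pi_{g(1)}\dots\pi_{g(k)}$. Relabeling acts simply transitively on $\Gamma(A)$. Hence every partition of $\Gamma(A)$ that is stable under relabeling consists of the orbits of a group of permutations of the positions. We therefore call \emph{scheme} a sequence of subgroups $G_k\leq\Sym k$, $k\geq1$: on a subset $A$, one observes the $G_{|A|}$-orbit of the induced ranking. The scheme is \emph{projective} if the observation on a set determines the observations on its subsets.

\begin{theorem}[Classification of projective schemes]
\label{th:schemes}
Suppose that the marginal operators of a projective scheme form a resolvable family for every $n$. Then the scheme coincides, for all large $k$, with one of the following:
\begin{enumerate}
\item the top lists with a fixed tail $t\geq1$;
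\item the bottom lists with a fixed head $h\geq1$;
\item the rankings up to reversal;
\item the scheme $G_k=\Sym k$, which reveals nothing.
\end{enumerate}
Conversely, each of these schemes is resolvable for every $n$.
\end{theorem}

Theorems \ref{th:class} and \ref{th:schemes} are proved in Section \ref{sec:class}.

\subsection{Fast wavelet transform}

\begin{proposition}[Complexity of the transform]
\label{prop:FWT}
Let $|A|=k$. All the coefficients $\Psi_{B,m}F$ of a function $F\in L_A$ can be computed in $O(k^2\,k!)$ arithmetic operations, and $F$ can be recovered from them at the same cost.
\end{proposition}

The proof is in Subsection \ref{subsec:FWT}. For a function with full support, the bound of \citet{SCJ} for their transform is of order $(k!)^2$.

\section{Identifiability}
\label{sec:ident}

Let $\dof(\D)$ be the dimension of the polytope of the families $(M_{A,S}\,p)_{(A,S)\in\D}$, where $p$ ranges over the ranking models. It is the joint rank of these operators on the functions of mass zero.

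\subsection{Designs of top lists}

\begin{corollary}[Identifiable parameters]
Let $\D$ be any design of top lists. Let $t(B)$ be the smallest tail of a list of $\D$ on a superset of $B$, with $t(B)=\infty$ if there is none. Then
\[
\dof(\D)=\sum_{B\subset\n}\ \sum_{t(B)\leq m<|B|}m\binom{|B|}{m+1}d_{|B|-m-1}.
\]
Prescribed laws for the lists of $\D$ are the marginals of one real function on $\Gamma(\n)$ if and only if any two of them, on $A$ and $A'$ with tails $t$ and $t'$, induce the same law for the top list on $A\cap A'$ with tail $\max(t,t')$.
\end{corollary}

\begin{proof}
The operator $M_A^t$ is onto. By Theorem \ref{th:main}, prescribing $M_A^tF$ therefore amounts to prescribing the coefficients indexed by $\I(A,t)$. The first claim follows by adding the dimensions over the union of these sets. The second follows from $\I(A,t)\cap\I(A',t')=\I(A\cap A',\max(t,t'))$.
\end{proof}

The estimator of \citet{SCJ} carries over. For a latent ranking $\sigma$, the coefficient $\Psi_{B,m}\sigma$ can be computed from any top list with $A\supset B$ and $t\leq m$. If subsets and tails are drawn independently of the rankings, its average over these lists is unbiased for $\Psi_{B,m}p$, conditionally on there being at least one.

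\subsection{Hereditary designs with arbitrary ties}

Call $\D$ \emph{hereditary} if, whenever $(A,S)\in\D$, $B\subset A$ and $S\cap\set{1,|B|-1}$ is nonempty, this last set is contained in some $S'$ with $(B,S')\in\D$. Examples are best--worst choices, and partial rankings with a bounded number of grades, on any collection of subsets that is closed under inclusion. Such designs need not be resolvable, but their joint information is still localized.

\begin{theorem}[Localization for hereditary designs]
\label{th:hereditary}
Let $\D$ be hereditary. Two ranking models have the same marginals on $\D$ if and only if they have the same $Q_S\Psi_B$ for all $(B,S)\in\D$. Hence $\dof(\D)$ is the sum over $B\neq\emptyset$ of the joint rank on $H_B$ of the operators $Q_S$ with $(B,S)\in\D$.
\end{theorem}

\begin{proof}
Let $F$ be the difference of the two models. Adding a prefix to a word does not change the numbers of its gaps. So $Q_SX=0$ implies $Q_S\phi_AX=0$. Theorem \ref{th:main} and \eqref{eq:Psi} give
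\[
M_AF=\sum_{B\subset A}\phi_A\Psi_BF,\qquad\Psi_AF=\sum_{B\subset A}(-1)^{|A\setminus B|}\phi_AM_BF.
\]
All the functions $M_BF$ and $\Psi_BF$ have mass zero. Suppose that $Q_SM_AF=0$ for all $(A,S)\in\D$. By heredity, $Q_SM_BF=0$ for all $(A,S)\in\D$ and $B\subset A$, and the second identity gives $Q_S\Psi_AF=0$. The converse follows in the same way from the first identity. Finally, the $\Psi_BF$ can be chosen freely in the spaces $H_B$.
\end{proof}

Let $\rho_q(k)$ be the joint rank on $H_{\set k}$ of the $Q_S$ with $|S|\leq q$. If all partial rankings with at most $q+1$ grades are observed on a collection of subsets closed under inclusion, each subset of size $k\geq2$ contributes $\rho_q(k)$ parameters.

\begin{proposition}[Ratings with $q+1$ grades]
\label{prop:ratings}
For $k>q\geq1$,
\[
\Big(1-\frac{q^3}{k}\Big)\binom kq q^{k-q}\leq\rho_q(k)\leq\sum_{j=0}^q\binom kjq^{k-j}.
\]
In particular $\rho_q(k)\sim\binom kqq^{k-q}$ for fixed $q$ as $k\to\infty$.
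\end{proposition}

The proof is in Appendix \ref{app:ratings}.

\section{The construction of the MRA representation}
\label{sec:construction}

\subsection{The multiresolution decomposition}

We use the following identity, valid for $C\neq\emptyset$:
\begin{equation}
\label{eq:cancel}
\sum_{D\subset C}(-1)^{|D|}u_Du_{C\setminus D}=0.
\end{equation}
Indeed, the left side takes the value $\sum_j(-1)^j/(j!\,(|C|-j)!)=0$ at every word.

\begin{lemma}[Taylor expansion]
\label{lem:taylor}
For $F\in L_A$ one has $\Psi_BF\in H_B$ and $F=\sum_{B\subset A}\phi_A\Psi_BF$. Moreover $L_A=\bigoplus_{B\subset A}\phi_A(H_B)$ and $\dim H_B=d_{|B|}$.
\end{lemma}

\begin{proof}
Apply $M_{B\setminus b}$ to \eqref{eq:Psi}. By \eqref{eq:product}, the terms indexed by $D\not\ni b$ and by $D\cup b$ cancel, so $\Psi_BF\in H_B$. Next, with $C=B\setminus D$,
\[
\sum_{B\subset A}\phi_A\Psi_BF=\sum_{C\subset A}\Big(\sum_{D\subset A\setminus C}(-1)^{|D|}u_{A\setminus(C\cup D)}u_D\Big)M_CF.
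\]
By \eqref{eq:cancel} only the term $C=A$ remains, and it equals $F$.

For $X\in H_B$ and $A'\subset A$, \eqref{eq:product} shows that $M_{A'}\phi_AX$ equals $\phi_{A'}X$ if $B\subset A'$, and $0$ otherwise. Suppose that $\sum_B\phi_AX_B=0$ with $X_B\in H_B$ not all zero. Applying $M_B$ for a minimal $B$ with $X_B\neq0$ gives a contradiction, so the sum is direct. Hence $\sum_j\binom kj\dim H_{\set j}=k!$ for all $k$. This recursion characterizes the derangement numbers.
\end{proof}

For $G\in L_C$, let $\beta G\in\R^C$ be the marginal of the first letter.

\begin{lemma}[The spaces $E_C$]
\label{lem:E}
Let $|C|=m+1\geq2$. Then $E_C\subset H_C$, and $\beta$ is an isomorphism from $E_C$ onto the vectors of $\R^C$ with sum zero. Its inverse is $\xi\mapsto\frac m{m+1}\sum_a\xi_ae_{C,a}$.
\end{lemma}

\begin{proof}
Deleting a letter $b\neq a$ from $e_{C,a}$ cancels the terms indexed by $D\not\ni b$ and by $D\cup b$. Deleting $a$ gives zero by \eqref{eq:cancel}. Thus $e_{C,a}\in H_C$.

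At a word in which $j$ letters precede $a$, the value of $e_{C,a}$ is $(-1)^j/(j!\,(m-j)!)$. It follows that $\sum_ae_{C,a}=0$, so $\dim E_C\leq m$. It also follows that $\beta e_{C,a}(a)=1$. Since the mass is zero, symmetry gives $\beta e_{C,a}(b)=-1/m$ for $b\neq a$. Hence $\beta\sum_a\xi_ae_{C,a}=\frac{m+1}m\xi$ whenever $\sum_a\xi_a=0$.
\end{proof}

\begin{lemma}[Kernel of a top list]
\label{lem:kernel}
The kernel of $Q^t$ on $L_A$ is
\[
N_t=\bigoplus_{C\subset A,\ 2\leq|C|\leq t}L_{A\setminus C}\,E_C.
\]
\end{lemma}

\begin{proof}
One has $N_1=\{0\}$, and neither side changes once $t\geq|A|$. Let $1\leq m<|A|$. Write $G\in L_A$ uniquely as $\sum_wwG_w$, where $w$ runs over the words of $|A|-m-1$ distinct letters of $A$, the set $C_w$ consists of the other letters, and $G_w\in L_{C_w}$. Then $G\in N_{m+1}$ if and only if every $G_w$ has mass zero, and $G\in N_m$ if and only if every $\beta G_w$ is zero. By Lemma \ref{lem:E}, the functions of mass zero in $L_{C_w}$ form the direct sum of $\ker\beta$ and $E_{C_w}$. Hence
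\begin{equation}
\label{eq:step}
N_{m+1}=N_m\oplus\bigoplus_{C\subset A,\ |C|=m+1}L_{A\setminus C}\,E_C,
\end{equation}
and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Lemma \ref{lem:taylor} to each factor $L_{A\setminus C}$ in Lemma \ref{lem:kernel}, and put $B=B'\cup C$ and $m=|C|-1$:
\begin{equation}
\label{eq:N}
N_t=\bigoplus_{2\leq|C|\leq t}\ \bigoplus_{B'\subset A\setminus C}u_{A\setminus(B'\cup C)}H_{B'}E_C=\bigoplus_{B\subset A}\ \bigoplus_{m<t}\phi_A(H_{B,m}).
\end{equation}
In particular the sum that defines $H_{B,m}$ is direct, which gives its dimension. By \eqref{eq:product} and Lemma \ref{lem:E}, $H_{B,m}\subset H_B$. For $t\geq|A|$ one has $L_A=\R u_A\oplus N_t$. Comparing \eqref{eq:N} with Lemma \ref{lem:taylor} then gives $H_B=\bigoplus_mH_{B,m}$, and properties 1 and 2 follow.

For $B\subset A$, \eqref{eq:Psi} gives $\Psi_BM_A=\Psi_B$. Thus $M_AF=\sum_{\I(A,1)}\phi_A\Psi_{B,m}F$. By \eqref{eq:N}, $Q^t$ cancels the blocks with $m<t$ and is injective on the sum of the others. This is property 3.
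\end{proof}

\subsection{The computation of the wavelet transform}
\label{subsec:FWT}

\begin{proof}[Proof of Proposition \ref{prop:FWT}]
The subsets of $A$ have at most $e\,k!$ rankings in total. For such a ranking $\pi\in\Gamma(B)$, put $\mu(\pi)=M_BF(\pi)$. If $B\neq A$, then $\mu(\pi)$ is a sum of at most $k$ values of $\mu$ at words with one more letter. By \eqref{eq:Psi},
\[
\Psi_BF(\pi)=\sum_{j=0}^{|B|}\frac{(-1)^j}{j!}\,\mu(\pi_{j+1}\dots\pi_{|B|}).
\]
All the $\Psi_BF$ are therefore obtained in $O(k\,k!)$ operations. On $L_B$, with the notation of Lemma \ref{lem:kernel}, define
\[
P_mG=\frac m{m+1}\sum_w\sum_{a\in C_w}\beta G_w(a)\;w\,e_{C_w,a}.
\]
This operator cancels $N_m$ and fixes the other summands of \eqref{eq:step}. Hence
\[
\Psi_{B,m}F=P_m\Big(\Psi_BF-\sum_{j>m}\Psi_{B,j}F\Big).
\]
Each application of $P_m$ costs $O(k\,|B|!)$, and there are fewer than $k$ of them for each $B$. For the synthesis, add the components over $m$, and note that only the $k+1$ suffixes of $\pi$ contribute to $\sum_B\phi_A\Psi_BF(\pi)$.
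\end{proof}

\section{The proof of the classification}
\label{sec:class}

We work with the orthogonal complements of the kernels. Let $V_{A,S}=(\ker M_{A,S})^\perp\subset L_{\n}$. It is the space of functions that depend only on the observation $(A,S)$. Define $V_A$ and $V_A^t$ in the same way, and put $V_{<A}=\sum_{a\in A}V_{A\setminus a}$. We identify $V_A$ with $L_A$, and $V_{<A}$ is then the orthogonal complement of $H_A$.

By passing to the dual basis, a family of operators is resolvable if and only if the corresponding spaces are all spanned by subsets of one basis. We call the subspaces spanned by subsets of this basis \emph{coordinate subspaces}. They are stable under sums and intersections, and they satisfy
\begin{equation}
\label{eq:distrib}
X\cap(Y+Z)=X\cap Y+X\cap Z.
\end{equation}
Let $U_{B,m}$ be the orthogonal complement of the sum of all the blocks of $L_{\n}$ other than $\phi_{\n}(H_{B,m})$. Theorem \ref{th:main} says that
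\begin{equation}
\label{eq:dual}
V_A^t=\bigoplus_{(B,m)\in\I(A,t)}U_{B,m}.
\end{equation}
In particular $V_A\cap V_{A'}=V_{A\cap A'}$, and $\bigoplus_mU_{B,m}$ is a complement of $V_{<B}$ in $V_B$.

\subsection{Sufficiency}

\begin{lemma}[Change of complements]
\label{lem:complements}
If $U_B$ is any complement of $V_{<B}$ in $V_B$, for each $B$, then $V_A=\bigoplus_{B\subset A}U_B$ for every $A$.
\end{lemma}

\begin{proof}
These spaces span $V_A$ by induction on $|A|$, and their dimensions $d_{|B|}$ add up to $|A|!$.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(a) in Theorem \ref{th:class}]
Reversing all words turns the $U_{B,m}$ into spaces $\bar U_{B,m}$ that satisfy \eqref{eq:dual} for bottom lists. Call $B$ a \emph{top set} if $B\subset A$ and $|B|>t$ for some top list of $\D$ on $A$ with tail $t\geq2$. Define \emph{bottom sets} in the same way. Condition (b) says that no set is both.

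Replace $U_{B,m}$ by $\bar U_{B,m}$ for every bottom set $B$. By Lemma \ref{lem:complements}, we still have a direct sum decomposition of $L_{\n}$ in which each $V_A$ is a sum of blocks. For a top list of $\D$ with $t\geq2$, the nonconstant blocks in \eqref{eq:dual} have $|B|>m\geq t$. They belong to top sets and have been kept. For a bottom list with $h\geq2$, they belong to bottom sets and have been replaced as required.
\end{proof}

\subsection{A necessary condition}

The \emph{trace} of a space $W\subset V_A$ on $B\subset A$ is $W\cap V_B$. A \emph{$j$-pattern} of $g\in\Sym k$ is an element of $\Sym j$ whose values are in the same relative order as a subword of $g(1)\dots g(k)$.

\begin{lemma}[Traces]
\label{lem:traces}
Let $W\subset V_A$ consist of the functions invariant under some set of permutations of the positions. Its trace on $B$ consists of the functions invariant under all the $|B|$-patterns of these permutations. In particular,
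\[
V_{A,S}\cap V_B=V_{B,S'},\qquad\text{where }S'=\{s\mid\set{s,s+|A\setminus B|}\subset S\}.
\]
\end{lemma}

\begin{proof}
If $B$ occupies the set of positions $I$ in $\pi$, then $(\pi^g)_{|B}=(\pi_{|B})^{g'}$, where $g'$ is the pattern formed by the values of $g$ that lie in $I$. The pair $(I,\pi_{|B})$ is arbitrary, which proves the first claim. The space $V_{A,S}$ is defined by invariance under the swaps across the gaps $s\notin S$. When one letter is deleted, the nontrivial patterns of such a swap are the swaps across the gaps $s$ and $s-1$, when these gaps exist. This gives the formula for $|A\setminus B|=1$, and the general case follows by iteration.
\end{proof}

Traces thus preserve the tail of a top list and the head of a bottom list. The next lemma lets relabelings replace the spaces $V_B$ when these are not assumed to be coordinate subspaces. It is proved in Appendix \ref{app:translates}.

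\begin{lemma}[Translates]
\label{lem:translates}
Let $|B|\geq3$ and $n\geq2|B|-2$. If a subspace $W\subset V_{<B}$ is stable under the relabelings of $B$, then $W\subset\sum\tau W$, where the sum is over the relabelings $\tau$ of $\n$ with $\tau B\neq B$.
\end{lemma}

\begin{lemma}[Obstruction]
\label{lem:key}
Consider a family of pairs $(A,W)$, where $|A|\leq K$ and the $W\subset V_A$ are coordinate subspaces for one basis. Assume one of the following:
\begin{enumerate}
\item[(i)] all the $V_B$ are coordinate subspaces;
\item[(ii)] the family is stable under relabeling, each $W$ is stable under the relabelings of its set $A$, and $n\geq2K-2$.
\end{enumerate}
Let $X$ be the trace of a member on a set $B$ with $|B|\geq3$. Let $Y$ be another such trace on $B$, or $\{0\}$. Then
\begin{equation}
\label{eq:key}
X\cap(Y+V_{<B})\ \subset\ X\cap Y+\sum_{b\in B}X\cap V_{B\setminus b}.
\end{equation}
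\end{lemma}

\begin{proof}
Under (i), this is \eqref{eq:distrib}. Assume (ii). Then $n>K$, since $K\geq3$. Let $(A,W)$ be a member, and let $\tau$ exchange $a\in A$ with an item outside $A$. It fixes $V_{A\setminus a}$ pointwise, and $V_A\cap V_{\tau A}=V_{A\setminus a}$. Hence $W\cap V_{A\setminus a}=W\cap\tau W$. By taking intersections, all traces are coordinate subspaces.

Lemma \ref{lem:translates}, applied to $(X+Y)\cap V_{<B}$, shows that the left side of \eqref{eq:key} lies in
\[
X\cap\Big(Y+\sum_{\tau B\neq B}(\tau X+\tau Y)\Big).
\]
Now use \eqref{eq:distrib}, and note that $X\cap\tau X$ and $X\cap\tau Y$ lie in $V_{B\cap\tau B}$.
\end{proof}

\subsection{Necessity}

We exhibit violations of \eqref{eq:key}. Let $|B|=k$, fix $a\in B$, and let $r$ be the number of items of $B$ ranked below $a$. The function $\binom rj$ counts the $j$-subsets ranked below $a$, so it is a sum of functions of $j+1$ items. Therefore every polynomial in $r$ of degree at most $k-2$ lies in $V_{<B}$. A function $g$ on $\set{0,k-1}$ is such a polynomial if and only if $\sum_j(-1)^j\binom{k-1}jg(j)=0$. For $g(j)=\ind{j\geq s}$ with $1\leq s<k$, this sum equals $c_s=(-1)^s\binom{k-2}{s-1}\neq0$. Hence
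\begin{equation}
\label{eq:f}
f_{s,s'}=\frac{\ind{r\geq s}}{c_s}-\frac{\ind{r\geq s'}}{c_{s'}}\in V_{<B}\qquad(1\leq s<s'<k).
\end{equation}
Note that $\ind{r\geq s}\in V_{B,S}$ whenever $s\in S$.

\begin{proof}[End of the proof of Theorem \ref{th:class}]
Clearly (a) implies (c). Assume (a), or assume (c) with $\D$ invariant and $n\geq2K-2$. Lemma \ref{lem:key} then applies to the spaces $V_{A,S}$. We deduce (b) in three steps.

\medskip
\noindent{\bf The cuts are consecutive.} Suppose that $(B,S)\in\D$, that $s<s'$ belong to $S$, and that $s+1\notin S$. Take $X=V_{B,S}$ and $Y=\{0\}$. Then $f_{s,s'}$ belongs to the left side of \eqref{eq:key}. The right side is $\sum_bV_{B\setminus b,S'}$, where $S'=\{j\mid j,j+1\in S\}$ does not contain $s$.

Put $T_j=c_j$ for $1\leq j\leq s$, and $T_j=0$ for $j=0$ and for $j>s$. Let $F\in L_B$ be the function of $r$ that gives mass $T_j$ to each event $\{r\geq j\}$. Then $\langle F,f_{s,s'}\rangle=1$. The function $M_{B\setminus a}F$ is constant with mass zero, so it vanishes. For $b\neq a$, the function $M_{B\setminus b}F$ depends only on the number $r'$ of items of $B\setminus b$ below $a$. The event $\{r'\geq j\}$ occurs when $r>j$, or when $r=j$ and $b$ is above $a$. Its mass is therefore
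\[
T_{j+1}+\frac{k-1-j}{k-1}(T_j-T_{j+1})=\frac{(k-1-j)T_j+jT_{j+1}}{k-1}.
\]
This vanishes for $j\neq s$, because $(k-1-j)c_j+jc_{j+1}=0$. Now $Q_{S'}M_{B\setminus b}F$ depends only on which piece contains $a$, and each of these possibilities has mass zero. So it vanishes too. Thus $F$ is orthogonal to the right side of \eqref{eq:key} but not to the left side, a contradiction.

\medskip
\noindent{\bf The cuts reach one end.} Suppose that $(A,\set{s,s'})\in\D$ with $2\leq s\leq s'\leq|A|-2$. Its trace on a set $B$ of size $k=|A|-(s'-s)$ is $X=V_{B,\{s\}}$, and $2\leq s\leq k-2$. With $Y=\{0\}$, the right side of \eqref{eq:key} consists of the constants.

A single cut cancels every concatenation of two functions of mass zero, since the letters of one factor all lie in the same piece. Hence
\begin{equation}
\label{eq:onecut}
V_{B,\{s\}}\perp H_{B,m}\qquad\text{for all }m<k-1.
\end{equation}
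The remaining summand of $H_B$ is $E_B$, which has dimension $k-1$. Therefore $\dim(X\cap V_{<B})\geq\binom ks-(k-1)>1$, a contradiction. Every observation is thus a top list or a bottom list.

\medskip
\noindent{\bf The overlaps are small.} Suppose that $|A\cap A'|>\max(t,h)$ for two lists as in (b). By reversal we may assume $t\geq h$. Choose $B\subset A\cap A'$ of size $k=t+1\geq3$. The two traces are $X=V_{B,\{k-1\}}$ and $Y=V_{B,\set{1,k-h}}$, with $1\leq k-h\leq k-2$. A function in $X\cap Y$ is invariant under all adjacent swaps, so it is constant. By Lemma \ref{lem:traces}, the whole right side of \eqref{eq:key} then consists of the constants. But \eqref{eq:f}, applied to $f_{1,k-1}$, shows that the left side contains $\ind{r\geq k-1}$. This contradiction proves (b).

\medskip
The sharpness of the bound $2K-2$ is proved in Appendix \ref{app:sharp}.
\end{proof}

\subsection{Projective schemes}

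Let $\Sym k^{h,t}$ be the group that permutes the first $h$ positions among themselves, permutes the last $t$ positions among themselves, and fixes the others. We use the following theorem of \citet{AB}, in the form given by \citet[Theorem 3.1]{Lehtonen}.

\begin{quote}
\emph{Let $G_k\leq\Sym k$, $k\geq1$, be groups whose union is closed under taking patterns. Then the sequence $(G_k)$ eventually coincides with one of the following: $\Sym k$; the cyclic group of rotations of the positions; the dihedral group generated by rotations and reversal; $\Sym k^{h,t}$ for fixed $h,t\geq1$; the group generated by $\Sym k^{t,t}$ and reversal, for a fixed $t\geq1$.}
\end{quote}

\begin{proof}[Proof of Theorem \ref{th:schemes}]
By Lemma \ref{lem:traces}, the groups of a projective scheme are closed under taking patterns. Fix a large $k$ and take $n\geq2k-2$. Case (ii) of Lemma \ref{lem:key} applies to the observations on the $k$-subsets, and we use it with $Y=\{0\}$. Theorem \ref{th:class} excludes $\Sym k^{h,t}$ with $h,t\geq2$. Two further cases must be excluded.

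Suppose that $G_k$ is cyclic or dihedral, and let $X$ be the trace on $B=\set5$. Rotations and reflections of five positions are even, so $\sgn\in X$. Deleting the letter $b$ from position $i$ multiplies the sign by $(-1)^{b+i}$. Hence
\[
\sgn(\pi)=\sum_{b=1}^5(-1)^{b-1}\sgn(\pi_{|B\setminus b}),
\]
and $\sgn\in V_{<B}$. The same rule shows that $M_{B\setminus b}\sgn=\pm\sgn$. The functions of $X\cap V_{B\setminus b}$ are invariant under the rotation of four positions, which is odd, so they are orthogonal to $\sgn$. This contradicts \eqref{eq:key}.

Suppose that $G_k$ is generated by $\Sym k^{t,t}$ and reversal, with $t\geq2$. The trace $X$ on a set $B$ of size $2t$ consists of the functions of the unordered split of $B$ into its upper and lower halves. Since $X\subset V_{B,\{t\}}$, the right side of \eqref{eq:key} consists of the constants, and \eqref{eq:onecut} applies to $X$. The relabelings that fix $a$ preserve $e_{B,a}$ and are transitive on unordered splits. So $e_{B,a}$ gives the same mass to every split, and this mass is zero. Thus $X\perp H_B$, that is, $X\subset V_{<B}$. As $\dim X>1$, this contradicts \eqref{eq:key}.

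The cases that remain are the four listed ones. Conversely, top lists and bottom lists are resolvable by Theorem \ref{th:main} and its mirror image, and the last scheme is trivially resolvable. For rankings up to reversal, take for $U_B$ in Lemma \ref{lem:complements} the orthogonal complement of $V_{<B}$ in $V_B$, and split it into the two eigenspaces of reversal.
\end{proof}

\section{Discussion and future directions}
\label{sec:discussion}

Theorem \ref{th:class} covers every design when the incomplete rankings are part of the family. Without them, we have not classified the designs that are not invariant, nor the invariant ones with $n<2K-2$. Theorem \ref{th:schemes} leaves the first few groups of a scheme undetermined. For ratings, Proposition \ref{prop:ratings} gives the leading term of $\rho_q(k)$, and we do not know an exact formula for general $q$. Finally, our results concern linear structure only. They do not describe the inequalities that the marginals of a nonnegative ranking model must satisfy.

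\section{Conclusion}

The multiresolution analysis of incomplete rankings extends to top lists of all lengths on all subsets, once the synthesis operator is changed and the blocks are also indexed by the length of the unranked tail. Top lists, bottom lists and their mixtures with small overlaps are the only partial rankings to which it extends. For other patterns of ties, the same transform separates the information of a hereditary design subset by subset.

\appendix

\section{Proof of Lemma \ref{lem:translates}}
\label{app:translates}

Let $S^\lambda$ be the Specht module of a partition $\lambda$. For $\mu\vdash j$, Pieri's rule \citep[I.5 and I.7]{Macdonald} describes the representation of $\Sym n$ induced from the representation $S^\mu\otimes\mathbf 1$ of $\Sym j\times\Sym{n-j}$. It is the sum of the $S^\nu$ over the $\nu\vdash n$ such that
\begin{equation}
\label{eq:pieri}
\nu_1\geq\mu_1\geq\nu_2\geq\mu_2\geq\cdots.
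\end{equation}

Put $k=|B|$, so that $n>k$. We may assume that $W\cong S^\lambda$ is irreducible under the relabelings of $B$. If $\lambda=(k)$, then $W$ consists of the constants and the claim is clear. Let $\lambda\neq(k)$, and suppose that the claim fails. The intersection of $W$ with $\sum_{\tau B\neq B}\tau W$ is stable under the relabelings of $B$, so it is zero. The relabelings of $\n\setminus B$ act trivially on $W$. Hence the translates of $W$, one for each $k$-subset, are in direct sum, and they form the representation induced from $S^\lambda\otimes\mathbf 1$.

These translates lie in $Z=\sum_{|C|<k}V_C$. By Theorem \ref{th:main}, $Z$ is dual, and so isomorphic, to $\bigoplus_{|C|<k}H_C$. Every constituent $S^\nu$ of $Z$ therefore satisfies \eqref{eq:pieri} for some constituent $S^\mu$ of some $H_{\set j}$ with $j<k$.

If $\lambda_1\leq n-k$, the induced representation contains $S^\nu$ for $\nu=(n-k,\lambda_1,\lambda_2,\dots)$. Then \eqref{eq:pieri} gives $j\geq\nu_2+\nu_3+\dots=k$, a contradiction. Otherwise $k-1\geq\lambda_1>n-k\geq k-2$, so $\lambda=(k-1,1)$ and $n=2k-2$. The induced representation then contains $S^\nu$ for $\nu=(k-1,k-1)$. Now \eqref{eq:pieri} and $j<k$ force $\mu=(k-1)$. But $H_{\set{k-1}}$ does not contain the trivial representation, since its elements have mass zero. This is again a contradiction. \qed

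\section{Sharpness of the threshold in Theorem \ref{th:class}}
\label{app:sharp}

Let $3\leq K\leq n\leq2K-3$. On each $K$-subset, let $\D$ contain two separate observations: the best item and the worst item. This design violates (b), with $A=A'$ and $t=h=K-1$.

Let $b_{A,a}$ and $w_{A,a}$ be the indicators that $a$ is best, respectively worst, in $A$. Suppose that
\[
\sum_{|A|=K}\sum_{a\in A}(\xi_{A,a}b_{A,a}+\eta_{A,a}w_{A,a})
\]
is constant, with $\sum_a\xi_{A,a}=\sum_a\eta_{A,a}=0$ for every $A$. We show that $\xi=\eta=0$. The spaces $V_{A,S}$ of the design are then independent modulo the constants, which implies (c).

By \eqref{eq:dual}, the spaces $V_B^{|B|-1}=\Span\{b_{B,a}\mid a\in B\}$ with $|B|\geq2$ are independent modulo the constants. By inclusion--exclusion, $w_{A,a}=\sum_{a\in B\subset A}(-1)^{|B|-1}b_{B,a}$. So for $|B|=K-1$, the number $\gamma_B=\sum_{A\supset B}\eta_{A,a}$ does not depend on $a\in B$. In commuting variables, write $x^B=\prod_{b\in B}x_b$ and set
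\[
\eta_a=\sum_{A\ni a}\eta_{A,a}x^{A\setminus a},\qquad\gamma=\sum_{|B|=K-1}\gamma_Bx^B,\qquad\partial=\sum_a\frac{\partial}{\partial x_a}.
\]
Then $\partial\eta_a=\partial\gamma/\partial x_a$ and $\sum_ax_a\eta_a=0$. Applying $\partial$ to the last equation gives $\sum_a\eta_a+(K-1)\gamma=0$. Applying it again gives $K\,\partial\gamma=0$.

Take the multilinear monomials to be orthonormal. On multilinear forms of degree $d$, the down and up operators satisfy the standard relation $\partial^*\partial-\partial\partial^*=(2d-n)\,\mathrm{Id}$. So $\partial$ is injective when $2d>n$, which holds for $d=K-1$. Hence $\gamma=0$, then $\partial\eta_a=0$, and $\eta_a=0$ for all $a$. Finally $\xi=0$, by the independence noted above. \qed

\section{Proof of Proposition \ref{prop:ratings}}
\label{app:ratings}

Take commuting variables $y_{i,a}$ for $0\leq i\leq q$ and $a\in\set k$. For $F\in L_{\set k}$, put
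\[
P_F=\sum_\pi F(\pi)\sum_{0\leq i_1\leq\dots\leq i_k\leq q}y_{i_1,\pi_1}\cdots y_{i_k,\pi_k}.
\]
The coefficients of $P_F$ are the masses that $F$ gives to the ordered partitions with at most $q+1$ pieces. So $\rho_q(k)$ is the rank of $F\mapsto P_F$ on $H_{\set k}$. Let $X_a$ be the upper triangular matrix with entries $(X_a)_{ij}=y_{j,a}$ for $0\leq i\leq j\leq q$. Then $P_F$ is the sum of the entries in row $0$ of
\[
F(X)=\sum_\pi F(\pi)X_{\pi_1}\cdots X_{\pi_k}.
\]
We change variables to $v_a=y_{0,a}$ and $z_{i,a}=y_{i,a}-y_{i-1,a}$ for $1\leq i\leq q$. Each monomial of $P_F$ still has exactly one variable for each item.

\medskip
\noindent{\bf Upper bound.} For $F\in H_{\set k}$, replacing $X_a$ by the identity matrix gives $(M_{\set k\setminus a}F)(X)=0$, whatever the other matrices are. So $F(X)$ is unchanged when each $X_a$ is replaced by $X_a-v_a\mathrm{Id}$. The diagonal entries of these matrices do not involve $v$. Each term in a product of triangular matrices of size $q+1$ uses at most $q$ off-diagonal entries. Hence $P_F$ has degree at most $q$ in $v$. There are $\binom kjq^{k-j}$ possible monomials of degree $j$ in $v$, which gives the bound.

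\medskip
\noindent{\bf Lower bound.} Choose a set $J=\{a_1<\dots<a_q\}\subset\set k$, and distribute the other items among sets $Z_1,\dots,Z_q$. There are $\binom kqq^{k-q}$ such choices. Call a choice \emph{good} if every $Z_i$ has a smallest element $b_i<a_1$. For a uniform choice, the probability that $a_1=j$ is at most $q/k$. The proportion of choices that are not good is therefore at most
\[
q\sum_{j\geq1}\frac qk\Big(1-\frac1q\Big)^{j-1}=\frac{q^3}k.
\]
For a good choice, start from $a_ib_i-b_ia_i$ and apply $G\mapsto Gx-xG$ for each $x\in Z_i\setminus b_i$ in turn. Call the result $F_i$. By \eqref{eq:product}, $F_i\in H_{Z_i\cup a_i}$ and $F=F_1\cdots F_q\in H_{\set k}$. The matrix $F_i(X)$ is strictly upper triangular, and direct multiplication gives
\[
F_i(X)_{i-1,i}=(y_{i-1,a_i}z_{i,b_i}-y_{i-1,b_i}z_{i,a_i})\prod_{x\in Z_i\setminus b_i}z_{i,x}.
\]
The polynomial $P_F$ is the product of these $q$ entries. Its part of degree $q$ in $v$ is
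\[
\prod_{i=1}^q\Big((v_{a_i}z_{i,b_i}-v_{b_i}z_{i,a_i})\prod_{x\in Z_i\setminus b_i}z_{i,x}\Big).
\]
Give a monomial the weight equal to the sum of the items $a$ for which it contains $v_a$. The product above has a unique monomial of largest weight, namely $\prod_{a\in J}v_a\prod_i\prod_{x\in Z_i}z_{i,x}$, and this monomial determines the choice. The polynomials $P_F$ of the good choices are therefore linearly independent. \qed

\end{document}
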